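\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\title{\textbf{A short construction of modified wave operators and of an infinite cascade for the half wave Schr\"odinger equation on the plane}}
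\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
X. Chen proved that every small decaying solution of the non chiral cubic Szeg\H o equation describes the large time behavior of a solution of
\[
(i\partial_t+\partial_x^2-|D_y|)U=|U|^2U
\]
on $\R_x\times\R_y$, and deduced that $\|U(t)\|_{L^2_xH^1_y}$ can grow like $\log t$. We give a short proof of both theorems, in the same spaces and with the same regularity threshold. The nonlinearity is compared with its resonant part by two exact formulas, the factorization of the Schr\"odinger group in $x$ and d'Alembert's formula in $y$, followed by the inequalities of H\"older, Young and Sobolev. An appendix shows that uniqueness holds even when no rate of convergence is assumed.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the half wave Schr\"odinger equation
\begin{equation}\label{HWS}
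(i\partial_t+\cA)U=|U|^2U,\qquad \cA:=\partial_x^2-|D_y|,\qquad (x,y)\in\R\times\R .
\end{equation}
Write $\widehat F(\xi,y)=\frac1{2\pi}\int e^{-ix\xi}F(x,y)\,dx$. Let $\Pi_\pm$ be the projectors onto positive and negative frequencies in $y$, and put $F_\pm=\Pi_\pm F$. The resonant system of \eqref{HWS} is the non chiral cubic Szeg\H o equation
\begin{equation}\label{RS}
i\partial_\tau G=\cR[G,G,G],\qquad
\mathcal F_x\cR[F_1,F_2,F_3]:=\sum_{\pm}\Pi_\pm\big(\widehat F_{1,\pm}\overline{\widehat F_{2,\pm}}\,\widehat F_{3,\pm}\big).
\end{equation}

\subsection{Some previous results}
The cubic Szeg\H o equation
\begin{equation}\label{Sz}
i\partial_\tau u=\Pi_+(|u|^2u)
\end{equation}
and its Lax pair are due to G\'erard and Grellier \cite{GG}. Pocovnicu \cite{Po1,Po2} developed the theory on the line and found a solution whose $H^1$ norm grows linearly. G\'erard and Pushnitski \cite{GP} solved the inverse spectral problem for rational data and obtained many more such solutions. See \cite{GG26} for the long time behavior of non-rational data. The approximation of the half wave equation on the line by \eqref{Sz} is studied in \cite{Po3}.

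Modified wave operators for the one dimensional cubic Schr\"odinger equation go back to Ozawa \cite{Oz}; see also Hayashi and Naumkin \cite{HN}. Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV} treated $\R\times\mathbb T^d$, where Liu \cite{Liu} later used wave packets. Xu \cite{Xu} carried the method of \cite{HPTV} over to \eqref{HWS} on $\R\times\mathbb T$, and Chen \cite{Chen} extended it to the plane. We know of no other proof of Chen's theorems.

\subsection{Main results}
Fix an integer $N\ge3$ and let $\cG=L^2(\R)\cap\dot B^1_{1,1}(\R)$. The norms of \cite{Chen} are
\begin{align*}
\|F\|_Z&=\|\widehat F\|_{L^\infty_\xi\cG_y},\qquad
\|F\|_S=\|F\|_{H^N_{x,y}}+\|xF\|_{L^2_xH^2_y},\qquad
\|F\|_{\cY}=\|F\|_S+\|F\|_Z,\\
\|F\|_{S^+}&=\|F\|_S+\|xF\|_{L^2_xH^3_y}+\|(1+|D_x|)F\|_S+\|xF\|_S,\\
\|F\|_{\cY^+}&=\|F\|_{S^+}+\|F\|_Z+\|(1+|D_x|)F\|_Z+\|xF\|_Z+\|x^2F\|_Z .
\end{align*}
We also set $\|F\|_\Sigma=\|F\|_S+\|xF\|_S$. The following theorems are the main results of \cite{Chen}, except that the last sentence of the first one is an addition.

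\begin{theorem}\label{T1}
For $N\ge3$ there is $\varepsilon=\varepsilon(N)>0$ with the following property. Let $\|G_0\|_{\cY^+}\le\varepsilon$, and let $G$ solve \eqref{RS} with $G(0)=G_0$. Then \eqref{HWS} has exactly one solution $U$ such that $e^{-it\cA}U(t)\in C([0,\infty);\cY)$ and
\begin{equation}\label{conv}
\|e^{-it\cA}U(t)-G(\pi\ln t)\|_{\cY}\to0\qquad(t\to\infty).
\end{equation}
Moreover, this norm is $O(\varepsilon^3t^{-1/4})$, and it suffices to assume $\|G_0\|_\Sigma+\|G_0\|_Z\le\varepsilon$.
\end{theorem}

\begin{theorem}\label{T2}
For $N\ge3$ and every $\varepsilon>0$ there is $U_0$ with $\|U_0\|_{\cY^+}\le\varepsilon$ such that the solution of \eqref{HWS} with $U(0)=U_0$ satisfies
\[
0<\liminf_{t\to\infty}\frac{\|U(t)\|_{L^2_xH^1_y}}{1+\log t}\le
\limsup_{t\to\infty}\frac{\|U(t)\|_{L^2_xH^1_y}}{1+\log t}<\infty .
\]
\end{theorem}

Most of \cite{Chen} is spent on comparing the nonlinearity with $\frac\pi t\cR$. That comparison uses a dyadic decomposition in $x$, bilinear Strichartz estimates, a time dependent cutoff near the resonant set, a case analysis of the resonance function, and Littlewood--Paley transfer lemmas. We replace these by two observations.
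\begin{enumerate}
\item In $x$, the cubic term is \emph{exactly} $\frac\pi t$ times a pointwise product in $\xi$, conjugated by $e^{ix^2/4t}$. Since $|e^{ix^2/4t}-1|\le|x|/\sqrt t$, removing the conjugation costs one power of $x$ and gains $t^{-1/2}$, at all frequencies at once.
\item In $y$, every non resonant term has the form $a(y)b(y\pm2t)$. Its time integral is $a$ times the convolution of $b$ with the indicator function of an interval, and is therefore $O(t^{1/2})$.
\end{enumerate}

The ingredients have a history. The factorization of $e^{it\partial_x^2}$ is the basic tool of \cite{Oz,HN}. The weak interaction of waves moving in opposite directions is classical. A $t^{1/2}$ bound for the integrated non resonant terms was obtained on the Fourier side in \cite{Po3} and \cite{Chen}. From \cite{HPTV,Xu,Chen} we keep the fixed point at infinity with several decay rates, and from \cite{Xu,Chen} the use of Peller's theorem. No estimate of \cite{Chen} is used.

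\begin{remark}
The fixed point argument of \cite{Chen} gives uniqueness among solutions for which \eqref{conv} holds at a power rate, and it produces a profile with values in $\cY$. The statements ask for more: uniqueness without a rate, and $U_0\in\cY^+$. We prove them as stated. The first point is the only purpose of the Appendix. The second is the only purpose of the index $k$ below, which may be taken to be $0$ for Theorem \ref{T1}.
\end{remark}

\subsection{Structure of the paper}
Section 2 contains the notation and the basic trilinear bound. Section 3 estimates the non resonant part of the nonlinearity, and Section 4 the solutions of \eqref{RS}. Section 5 constructs the wave operator and the cascade. The Appendix removes the rate from the uniqueness statement.

\section{Preliminaries}
\subsection{Notation}
Unless otherwise indicated, constants depend only on $N$. Trilinear maps are antilinear in their second argument, and $\mathcal T[F]$ stands for $\mathcal T[F,F,F]$. The letters $i,j,l$, when they index three functions, form an arbitrary permutation of $1,2,3$.

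Recall that $\|f\|_{\dot B^1_{1,1}}=\sum_{n\in\mathbb Z}2^n\|\Delta_nf\|_{L^1}$, where $\Delta_n$ localizes smoothly to frequencies of size $2^n$. Since $\|\Delta_nf\|_{L^1}\lesssim\min(\|f\|_{L^1},2^{-2n}\|f''\|_{L^1})$, every $f\in L^2(\R_y)$ satisfies
\begin{equation}\label{besov}
\|f\|_{L^\infty}\le\|\mathcal F_yf\|_{L^1}\lesssim\|f\|_{\dot B^1_{1,1}}\lesssim\|f\|_{L^1}^{1/2}\|f''\|_{L^1}^{1/2}.
\end{equation}
In particular $W^{2,1}\subset\cG\subset L^\infty$, and
\begin{equation}\label{Zemb}
\|F\|_Z\lesssim\|F\|_{L^1_xW^{2,1}_y}\lesssim\|\jx F\|_{W^{2,1}_yL^2_x}.
\end{equation}
The projectors $\Pi_\pm$ are bounded on $\cG$. By d'Alembert's formula
\begin{equation}\label{dAl}
e^{-it|D_y|}f(y)=f_+(y-t)+f_-(y+t),
\end{equation}
the operators $e^{it|D_y|}$ are uniformly bounded on $\cG$ and on $Z$.

We use two standard product estimates:
\begin{align}
\|f_1f_2f_3\|_{H^m(\R^d)}&\lesssim_m\sum\|f_i\|_{H^m}\|f_j\|_{L^\infty}\|f_l\|_{L^\infty}\qquad(d=1,2),\label{tame}\\
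\|f_1f_2f_3\|_{H^2\cap W^{2,1}(\R)}&\lesssim\|f_1\|_{H^2}\|f_2\|_{H^2}\|f_3\|_{H^2}.\label{prod}
\end{align}
The second follows from the Leibniz rule and $H^1\subset L^\infty$. It also holds for two factors, and for Hilbert space valued functions with a bounded trilinear map in place of the product.

\subsection{Duhamel formula}
For functions of $x$ define
\[
\cI^t[f_1,f_2,f_3]=e^{-it\partial_x^2}\big(e^{it\partial_x^2}f_1\,\overline{e^{it\partial_x^2}f_2}\,e^{it\partial_x^2}f_3\big),\qquad
\mathcal F_x\cC[f_1,f_2,f_3]=\widehat f_1\overline{\widehat f_2}\widehat f_3 .
\]
On functions of $(x,y)$ these maps act for each fixed $y$. With $F^\flat=e^{-it|D_y|}F$, put
\[
\cN^t[F_1,F_2,F_3]=e^{it|D_y|}\cI^t[F_1^\flat,F_2^\flat,F_3^\flat],\qquad
\cP^t[F_1,F_2,F_3]=e^{it|D_y|}\cC[F_1^\flat,F_2^\flat,F_3^\flat].
\]
In terms of the profile $F=e^{-it\cA}U$, equation \eqref{HWS} becomes
\begin{equation}\label{prof}
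i\partial_tF=\cN^t[F].
\end{equation}

For $t>0$ let $M=e^{ix^2/4t}$. Expanding the square in the Schr\"odinger kernel gives the first of the relations
\begin{equation}\label{fact}
e^{it\partial_x^2}f(x)=\Big(\frac\pi{it}\Big)^{1/2}M(x)\,\widehat{Mf}\Big(\frac x{2t}\Big),\qquad |M-1|\le\frac{|x|}{\sqrt t}.
\end{equation}
Consequently
\begin{equation}\label{exact}
\cI^t[f_1,f_2,f_3]=\frac\pi t\,\overline M\,\cC[Mf_1,Mf_2,Mf_3].
\end{equation}
Since $\|\widehat f\|_{L^\infty}\lesssim\|\jx f\|_{L^2}$, it follows that
\begin{equation}\label{basic}
\|\cC[f_1,f_2,f_3]\|_{L^2}+t\|\cI^t[f_1,f_2,f_3]\|_{L^2}\lesssim\|f_i\|_{L^2}\|\jx f_j\|_{L^2}\|\jx f_l\|_{L^2}.
\end{equation}

Each of $\cC,\cI^t,\cN^t,\cP^t,\cR$ commutes with simultaneous translations of its arguments in $x$, in $y$ and in $\xi$. So each obeys the Leibniz rule
\begin{equation}\label{Leib}
\Gamma\mathcal T[F_1,F_2,F_3]=\mathcal T[\Gamma F_1,F_2,F_3]+\mathcal T[F_1,\Gamma F_2,F_3]+\mathcal T[F_1,F_2,\Gamma F_3]
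\end{equation}
for $\Gamma\in\{ix,\partial_x,\partial_y\}$.

\subsection{Norms}
For $\alpha=(a,b,c)\in\mathbb N^3$ let $\Gamma^\alpha=(ix)^a\partial_x^b\partial_y^c$. For $k\in\{0,2\}$ and $X\in\{S,\Sigma,\cY\}$ let
\[
\|F\|_{X_k}=\sum_{|\beta|\le k}\|\Gamma^\beta F\|_X .
\]
By \eqref{Leib}, a trilinear estimate between these spaces for $k=0$ implies the same estimate for $k=2$. We have $\|F\|_{\cY^+}\lesssim\|F\|_{\cY_2}$; for the term containing $x|D_x|F$, use $\partial_\xi(|\xi|\widehat F)=\operatorname{sgn}(\xi)\,\partial_\xi(\xi\widehat F)$. Also
\[
\|F\|_{S_k}\simeq\sum_{\alpha\in\Lambda_k}\|\Gamma^\alpha F\|_{L^2},\qquad
\|F\|_{\Sigma_k}\simeq\sum_{\alpha\in\Lambda_k}\|\jx\Gamma^\alpha F\|_{L^2},
\]
where
\[
\Lambda_0=\{(0,b,c):b+c\le N\}\cup\{(1,0,c):c\le2\},\qquad\Lambda_k=\Lambda_0+\{\beta:|\beta|\le k\}.
\]
These sets are stable under deleting a factor of $\Gamma^\alpha$ and, since $N\ge3$, under replacing a factor by $\partial_y$. Writing $[F]_m=\|\jx F\|_{L^2_xH^m_y}$, we therefore have, for $\alpha\in\Lambda_k$,
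\begin{equation}\label{spare}
[\Gamma^\alpha F]_0\lesssim\|F\|_{\Sigma_k},\qquad
[\Gamma^\beta F]_1\lesssim\|F\|_{\Sigma_k}\quad\text{if }\beta\le\alpha,\ \beta\ne\alpha,\ \text{ or if }|\beta|\le1 .
\end{equation}
We say that $\mathcal T$ \emph{has size} $A$ if
\[
\|\mathcal T[F_1,F_2,F_3]\|_{L^2}\lesssim A\,[F_i]_0[F_j]_1[F_l]_1
\]
for every permutation. When \eqref{Leib} distributes $\Gamma^\alpha$, $\alpha\ne0$, at most one argument receives all of it. So for maps obeying \eqref{Leib}, \eqref{spare} gives
\begin{equation}\label{transfer}
\mathcal T\text{ has size }A\quad\Longrightarrow\quad\|\mathcal T[F_1,F_2,F_3]\|_S\lesssim A\prod_i\|F_i\|_\Sigma .
\end{equation}

\begin{lemma}\label{L:crude}
We have
\begin{align}
\|e^{it\cA}F\|_{L^\infty}&\lesssim(1+t)^{-1/2}\|F\|_S&&(t\ge0),\label{disp}\\
\|e^{it\cA}F\|_{L^\infty}&\lesssim t^{-1/2}\|F\|_Z+t^{-1}\|F\|_\Sigma&&(t\ge1),\label{sharp}\\
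\|\cN^t[F_1,F_2,F_3]\|_{\cY_k}&\lesssim(1+t)^{-1}\textstyle\prod_i\|F_i\|_{S_k}&&(t\ge0).\label{crude}
\end{align}
\end{lemma}
\begin{proof}
Let $\|f\|_{\mathcal H}=\|f\|_{H^1_x}+\|xf\|_{L^2_x}$. Sobolev's inequality and \eqref{fact} give $\|e^{it\partial_x^2}f\|_{L^\infty}\lesssim(1+t)^{-1/2}\|f\|_{\mathcal H}$. As $N\ge3$, we have $\|F^\flat\|_{H^2_y\mathcal H}\lesssim\|F\|_S$, and \eqref{disp} follows.

For \eqref{sharp}, write $MF^\flat=F^\flat+(M-1)F^\flat$ in \eqref{fact}. The first term is handled by $\cG\subset L^\infty$, and the second by $\|xF^\flat\|_{L^\infty_yL^1_x}\lesssim\|F\|_\Sigma$.

For \eqref{crude} we may take $k=0$. The $H^N$ norm is bounded by \eqref{tame} and \eqref{disp}. By \eqref{Leib} and H\"older's inequality,
\[
\|\jx\cI^t[f_1,f_2,f_3]\|_{L^2_x}\lesssim(1+t)^{-1}\textstyle\prod_i\|f_i\|_{\mathcal H}.
\]
Hence \eqref{prod} bounds $\jx\cI^t[F_1^\flat,F_2^\flat,F_3^\flat]$ in $H^2_yL^2_x\cap W^{2,1}_yL^2_x$. This controls the weighted norm and, by \eqref{Zemb}, the $Z$ norm.
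\end{proof}

The space $S$ is an algebra on which $e^{it\cA}$ is strongly continuous. Hence $\cN^t[F]$ is continuous in $(t,F)$ with values in $S_k$, and \eqref{prof} is an ordinary differential equation in $S_k$. Time integrals are taken in $S_k$ or $L^2$. Minkowski's inequality applies to their $Z$ norm as well, because this norm is lower semicontinuous on $L^2$ by Fatou's lemma.

\section{Structure of the nonlinearity}
Let $\cE^t=\cN^t-\frac\pi t\cR$. This section proves the following estimate.

\begin{proposition}\label{P:rem}
Let $1\le t_1\le t_2$, and let $F\in C^1([t_1,t_2];\Sigma_k)$ satisfy
\[
\|F(t)\|_{\Sigma_k}+t\|\partial_tF(t)\|_{\Sigma_k}\le A\,t^{1/18}.
\]
Then
\[
\Big\|\int_{t_1}^{t_2}\cE^t[F(t)]\,dt\Big\|_{\cY_k}\lesssim A^3t_1^{-1/3}.
\]
The same holds with $(S,L^2)$ in place of $(\Sigma_k,\cY_k)$.
\end{proposition}

We split $\cE^t=(\cN^t-\frac\pi t\cP^t)+\frac\pi t(\cP^t-\cR)$ and treat one variable at a time.

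\subsection{The Schr\"odinger direction}
\begin{lemma}\label{L:x}
For $t\ge1$ the map $\cN^t-\frac\pi t\cP^t$ has size $t^{-3/2}$, and its norm from $\Sigma_k^3$ to $\cY_k$ is $O(t^{-3/2})$.
\end{lemma}
\begin{proof}
Let $\mathcal D^t=\cI^t-\frac\pi t\cC$. By \eqref{exact},
\begin{align*}
\tfrac t\pi\mathcal D^t[f_1,f_2,f_3]={}&(\overline M-1)\cC[Mf_1,Mf_2,Mf_3]+\cC[(M-1)f_1,Mf_2,Mf_3]\\
&+\cC[f_1,(M-1)f_2,Mf_3]+\cC[f_1,f_2,(M-1)f_3].
\end{align*}
Use $|M-1|\le|x|/\sqrt t$ and \eqref{basic}; in the first term, distribute $x$ by \eqref{Leib}. This gives the case $a=0$ of
\[
\|\jx^a\mathcal D^t[f_1,f_2,f_3]\|_{L^2_x}\lesssim t^{-3/2}\prod_i\|\jx^{a+1}f_i\|_{L^2_x},\qquad a=0,1,
\]
and the case $a=1$ follows by \eqref{Leib}. Apply this for each $y$ to the $F_i^\flat$. The case $a=0$ and $H^1_y\subset L^\infty_y$ give the size, hence the $S$ bound by \eqref{transfer}. The case $a=1$, \eqref{prod} and \eqref{Zemb} give the $Z$ bound, since $\|\jx^2F\|_{L^2_xH^2_y}\lesssim\|F\|_\Sigma$.
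\end{proof}

\subsection{The half wave direction}
\begin{lemma}\label{L:y}
For $t\ge1$ the map $\cB^t=\int_0^t(\cP^s-\cR)\,ds$ has size $t^{1/2}$, and its norm from $\Sigma_k^3$ to $\cY_k$ is $O(t^{1/2})$.
\end{lemma}
\begin{proof}
Fix $\xi$ and let $f_i=\widehat F_i(\xi,\cdot)$. By \eqref{dAl},
\[
\mathcal F_x\cP^s[F_1,F_2,F_3](\xi,y)=\sum_{\sigma,\sigma_1,\sigma_2,\sigma_3=\pm1}\Pi_\sigma\prod_{i=1}^3h_i\big(y+(\sigma-\sigma_i)s\big),
\]
where $h_1=\Pi_{\sigma_1}f_1$, $h_2=\overline{\Pi_{\sigma_2}f_2}$ and $h_3=\Pi_{\sigma_3}f_3$. The two terms with four equal signs add up to $\cR$. Every other term is $\Pi_\sigma\big(a(y)b(y+2\sigma s)\big)$, where $b$ is the product of at least one of the $h_i$ and $a$ is the product of the others. Its time integral is $\Pi_\sigma(ab_t)$, with
\[
b_t(y)=\int_0^tb(y+2\sigma s)\,ds .
\]
Young's inequality and the identity $2\sigma b_t'=b(\cdot+2\sigma t)-b$ give
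\[
\|b_t\|_{L^\infty}\le t^{1/2}\|b\|_{L^2},\quad\|b_t\|_{L^2}\le t^{1/2}\|b\|_{L^1},\quad
\|b_t\|_{L^1}\le t\|b\|_{L^1},\quad\|b_t''\|_{L^1}\le\|b'\|_{L^1}.
\]
Use the first bound if $b$ has one or two factors, and the second if it has three. In all cases
\begin{equation}\label{yL2}
\|ab_t\|_{L^2}\lesssim t^{1/2}\|f_i\|_{L^2}\|f_j\|_{H^1}\|f_l\|_{H^1}.
\end{equation}
Similarly, by \eqref{besov},
\[
\|ab_t\|_{\dot B^1_{1,1}}\lesssim t^{1/2}\times
\begin{cases}
\|a\|_{W^{2,1}}\|b\|_{H^2}&\text{if $b$ has one factor},\\
\|a\|_{H^2}\|b\|_{W^{2,1}}&\text{if $b$ has two factors},\\
\|b\|_{L^1}^{1/2}\|b'\|_{L^1}^{1/2}&\text{if $b$ has three factors}.
\end{cases}
\]
Together with \eqref{prod} this gives $\|ab_t\|_{\cG}\lesssim t^{1/2}\prod_i\|f_i\|_{H^2}$. Since $\|\widehat F\|_{L^\infty_\xi H^m_y}\lesssim[F]_m$, the supremum in $\xi$ yields the $Z$ bound. The $L^2_\xi$ norm of \eqref{yL2} yields the size, and \eqref{transfer} the $S$ bound.
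\end{proof}

\subsection{Proof of Proposition \ref{P:rem}}
By Lemma \ref{L:x}, $\|(\cN^t-\frac\pi t\cP^t)[F]\|_{\cY_k}\lesssim A^3t^{-4/3}$. With $\dot F=t\partial_tF$, an integration by parts gives
\begin{multline*}
\int_{t_1}^{t_2}(\cP^t-\cR)[F]\frac{dt}t=\Big[\frac1t\cB^t[F]\Big]_{t_1}^{t_2}\\
+\int_{t_1}^{t_2}\big(\cB^t[F]-\cB^t[\dot F,F,F]-\cB^t[F,\dot F,F]-\cB^t[F,F,\dot F]\big)\frac{dt}{t^2}.
\end{multline*}
By Lemma \ref{L:y}, each $\cB^t[\cdots]$ here is $O(A^3t^{2/3})$ in $\cY_k$. This proves the first assertion. For the second, use the sizes given by the two lemmas and $[F]_1\lesssim\|F\|_S$. \qed

\section{The resonant system}
\subsection{Known facts on the cubic Szeg\H o equation}
Let $H^s_\pm=\Pi_\pm H^s(\R)$, and let $H_uf=\Pi_+(u\bar f)$ be the Hankel operator on $L^2_+$. We quote three published results.

\begin{theorem}\label{T:known}
\begin{enumerate}
\item[(i)] {\rm(Pocovnicu \cite{Po1}.)} For $s\ge1$, equation \eqref{Sz} is globally well posed in $H^s_+$. The $L^2$ norm is conserved, and $H_{u(\tau)}$ is unitarily equivalent to $H_{u(0)}$.
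\item[(ii)] {\rm(Peller \cite[Chapter 6]{Pe}.)} For $u\in H^1_+$, the sum of the singular values of $H_u$ is comparable to $\|u\|_{\dot B^1_{1,1}}$.
\item[(iii)] {\rm(Pocovnicu \cite{Po2}; stated in this form in \cite[Proposition 1.3]{Po3}.)} The solution of \eqref{Sz} with $u(0,y)=\frac1{y+i}-\frac2{y+2i}$ satisfies $c\tau\le\|u(\tau)\|_{H^1}\le C\tau$ for some $c,C>0$ and all large $\tau$.
\end{enumerate}
\end{theorem}

By (i), (ii), \eqref{tame} and Gronwall's inequality, a solution of \eqref{Sz} satisfies, for integers $m\ge0$,
\begin{equation}\label{szb}
\|u(\tau)\|_{\cG}\lesssim\|u(0)\|_{\cG},\qquad
\|u(\tau)\|_{H^m}\le\exp\big(C_m\|u(0)\|_{\cG}^2|\tau|\big)\|u(0)\|_{H^m}.
\end{equation}
System \eqref{RS} says that for each $\xi$ the functions $\widehat G_+(\tau,\xi,y)$ and $\widehat G_-(\tau,\xi,-y)$ solve \eqref{Sz}.

\subsection{Estimates for solutions of the resonant system}
\begin{proposition}\label{P:res}
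If $\|G_0\|_\Sigma+\|G_0\|_Z\le\varepsilon\le1$, then the solution of \eqref{RS} belongs to $C^1([0,\infty);\Sigma)$, and
\[
\|G(\tau)\|_Z\lesssim\varepsilon,\qquad\|G(\tau)\|_\Sigma+\|\partial_\tau G(\tau)\|_\Sigma\lesssim\varepsilon e^{C\varepsilon^2\tau}.
\]
\end{proposition}
\begin{proof}
The $Z$ bound is \eqref{szb}. Next,
\begin{equation}\label{Sig}
\|G\|_\Sigma\simeq\sum_{a\le1}\Big(\|\partial_\xi^a\widehat G\|_{L^2_\xi H^N_y}+\|\langle\xi\rangle^N\partial_\xi^a\widehat G\|_{L^2_{\xi,y}}\Big)+\|\partial_\xi^2\widehat G\|_{L^2_\xi H^2_y}.
\end{equation}
This norm controls $\sup_\xi(\|\widehat G\|_{H^N_y}+\|\partial_\xi\widehat G\|_{H^2_y})$, so $\cR$ is bounded from $\Sigma^3$ to $\Sigma$ by the Leibniz rule. It is therefore enough to bound $\|G(\tau)\|_\Sigma$ a priori.

Fix $\xi$ and let $u=\widehat G_\pm(\cdot,\xi,\cdot)$. By \eqref{szb}, $\|u\|_{L^\infty}\lesssim\varepsilon$ and $\|u\|_{H^N}\lesssim\varepsilon e^{C\varepsilon^2\tau}$. Suppose that
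\[
i\partial_\tau v=\Pi_\pm(2|u|^2v+u^2\bar v)+f .
\]
Separating the terms in which all derivatives fall on $v$, we get for $0\le m\le N$
\[
\|\partial_\tau v\|_{H^m}\lesssim\varepsilon^2\|v\|_{H^m}+\|u\|_{H^N}^2\|v\|_{H^{m-1}}+\|f\|_{H^m},
\]
where the middle term is absent for $m=0$. Gronwall's inequality and induction on $m$ give
\[
\|v(\tau)\|_{H^m}\lesssim e^{C\varepsilon^2\tau}\Big(\|v(0)\|_{H^m}+\int_0^\tau\|f\|_{H^m}\Big).
\]
Apply this first to $v=\partial_\xi u$, for which $f=0$. Then apply it with $m=2$ to $v=\partial_\xi^2u$, for which
\[
\|f\|_{H^2}\lesssim\|u\|_{H^2}\|\partial_\xi u\|_{H^2}^2\lesssim\varepsilon^2e^{C\varepsilon^2\tau}\|\partial_\xi u(0)\|_{H^2}.
\]
Inserting these bounds and \eqref{szb} in \eqref{Sig} gives $\|G(\tau)\|_\Sigma\lesssim e^{C\varepsilon^2\tau}\|G_0\|_\Sigma$.
\end{proof}

\section{Proof of the main results}
From now on $\delta=\frac1{24(N+3)}$ and $g(t)=G(\pi\ln t)$, so that $i\partial_tg=\frac\pi t\cR[g]$.

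\subsection{Modified wave operators}
\begin{proposition}\label{P:fix}
Let $k\in\{0,2\}$ and let $\varepsilon_1>0$ be small enough, depending on $N$. Suppose that $G\in C^1([0,\infty);\Sigma_k)$ solves \eqref{RS} and that, for $t\ge1$,
\begin{equation}\label{hyp}
\|g(1)\|_{\cY_k}+\|g(t)\|_Z\le\varepsilon_1,\qquad\|g(t)\|_{\Sigma_k}+t\|\partial_tg(t)\|_{\Sigma_k}\le\varepsilon_1t^\delta .
\end{equation}
Then \eqref{prof} has a solution $F\in C([0,\infty);\cY_k)$ with
\[
\|F(0)\|_{\cY_k}\lesssim\varepsilon_1,\qquad\|F(t)-g(t)\|_{\cY_k}\lesssim\varepsilon_1^3t^{-1/4}\quad(t\ge1).
\]
\end{proposition}
\begin{proof}
The function $F=g+K$ solves \eqref{prof} for $t\ge1$ if $K$ is a fixed point of
\[
\Phi(K)(t)=i\int_t^\infty\cE^s[g]\,ds+i\int_t^\infty\big(\cN^s[g+K]-\cN^s[g]\big)\,ds .
\]
We work with $K\in C([1,\infty);S_k)$ in the ball of radius $\varepsilon_1$ for the norm
\[
\|K\|_*=\sup_{t\ge1}\,\max_{\alpha\in\Lambda_k}\,t^{\nu_{|\alpha|}}\|\Gamma^\alpha K(t)\|_{L^2},\qquad\nu_m=\tfrac13-2m\delta .
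\]
Since $|\alpha|\le N+2$, we have $\|K(t)\|_{S_k}\lesssim t^{-1/4-2\delta}\|K\|_*$. By Proposition \ref{P:rem}, the first integral converges and is $O(\varepsilon_1^3t^{-1/3})$ in $\cY_k$. So $\|\Phi(0)\|_*\lesssim\varepsilon_1^3$.

Consider a term of $\cN^t[g+K]-\cN^t[g]$ which contains $K$ once. Apply $\Gamma^\alpha$, with $\alpha\in\Lambda_k$ and $|\alpha|=m$. By \eqref{Leib} we obtain terms with arguments $\Gamma^\beta K,\Gamma^\gamma g,\Gamma^{\gamma'}g$ in some order, where $\beta+\gamma+\gamma'=\alpha$. We bound them in $L^2$ as follows.
\begin{itemize}
\item If $\beta=\alpha$, we use
\begin{equation}\label{gdec}
\|e^{it\cA}g(t)\|_{L^\infty}\lesssim\varepsilon_1t^{-1/2},
\end{equation}
which follows from \eqref{sharp} and \eqref{hyp}. The bound is $\varepsilon_1^2t^{-1}\|\Gamma^\alpha K\|_{L^2}$.
\item If $m\ge2$ and $\gamma$ or $\gamma'$ equals $\alpha$, then \eqref{basic} gives $t^{-1}\|K\|_{L^2_xH^1_y}[\Gamma^\alpha g]_0[g]_1$.
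\item Otherwise \eqref{basic} gives $t^{-1}\|\Gamma^\beta K\|_{L^2}[\Gamma^\gamma g]_1[\Gamma^{\gamma'}g]_1$.
\end{itemize}
In the last two cases the factors $g$ cost $\varepsilon_1^2t^{2\delta}$, by \eqref{spare}. But $K$ then carries at most $m-1$ vector fields, and $\nu_{m-1}=\nu_m+2\delta$. So in all cases the bound is $C\varepsilon_1^2t^{-1-\nu_m}\|K\|_*$.

For the terms containing $K$ at least twice we use \eqref{crude}. The difference of their values at two points $K,K'$ of the ball is $O(\varepsilon_1^2t^{-3/2}\|K-K'\|_*)$ in $S_k$. Integrating in time, we find
\[
\|\Phi(K)-\Phi(K')\|_*\lesssim\varepsilon_1^2\|K-K'\|_* .
\]
Thus $\Phi$ is a contraction of the ball. By \eqref{crude}, its fixed point satisfies
\[
\|K(t)\|_{\cY_k}\lesssim\varepsilon_1^3t^{-1/3}+\int_t^\infty s^{-1}(\varepsilon_1s^\delta)^2\,\varepsilon_1s^{-1/4-2\delta}\,ds\lesssim\varepsilon_1^3t^{-1/4}.
\]

In particular $\|F(1)\|_{\cY_k}\lesssim\varepsilon_1$. By \eqref{crude} and Picard iteration, $F$ extends to $[0,1]$ with $\|F\|_{S_k}\lesssim\varepsilon_1$ there. Finally, \eqref{prof} and \eqref{crude} show that $F$ is locally Lipschitz from $[0,\infty)$ to $\cY_k$, and that $\|F(0)\|_{\cY_k}\lesssim\varepsilon_1$.
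\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For small $\varepsilon$, Proposition \ref{P:res} gives \eqref{hyp} with $k=0$ and $\varepsilon_1=C\varepsilon$. Proposition \ref{P:fix} then provides $U=e^{it\cA}F$ and the rate.

Let $\widetilde U=e^{it\cA}\widetilde F$ be another solution as in the theorem. By \eqref{conv}, \eqref{disp} and \eqref{gdec}, both $U$ and $\widetilde U$ are bounded by $C\varepsilon t^{-1/2}$ for $t$ larger than some $t_0$. Gronwall's inequality gives
\[
\|U(t)-\widetilde U(t)\|_{L^2}\le(T/t)^{C\varepsilon^2}\|F(T)-\widetilde F(T)\|_{L^2},\qquad t_0\le t\le T .
\]
We may assume $C\varepsilon^2<1/4$. Suppose that, for some $\nu>C\varepsilon^2$,
\begin{equation}\label{rate}
\|\widetilde F(T)-g(T)\|_{L^2}=O(T^{-\nu})\quad\text{along a sequence }T\to\infty .
\end{equation}
Then $U=\widetilde U$ for $t\ge t_0$, and hence for $t\ge0$ by uniqueness for \eqref{prof}. Proposition \ref{P:auto} in the Appendix shows that \eqref{rate} always holds with $\nu=1/4$.
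\end{proof}

\subsection{Cascade result}
\begin{proof}[Proof of Theorem \ref{T2}]
Let $u$ be the solution in Theorem \ref{T:known}(iii), so that $\|u(\tau)\|_{H^1}\simeq1+\tau$ for $\tau\ge0$. The datum $u(0)$ and its derivatives lie in every $H^m_+$. They are rational, so their Hankel operators have finite rank and they lie in $\cG$. As in \cite{Chen}, take a real nonzero $\psi\in C_c^\infty(\R)$ and $0<\rho\le1$, and define a solution of \eqref{RS} by
\[
\widehat G(\tau,\xi,y)=\rho\,\psi(\xi)\,u\big(\rho^2\psi(\xi)^2\tau,y\big).
\]
By \eqref{szb} and \eqref{Sz}, $\|\partial_\tau^nu(\tau)\|_{H^m}\le C_{n,m}e^{C_{n,m}\tau}$ for all $n,m$. Hence \eqref{szb} and the chain rule give, with $C$ independent of $\rho$,
\[
\|G(0)\|_{\cY_2}+\|G(\tau)\|_Z\le C\rho,\qquad\|G(\tau)\|_{\Sigma_2}+\|\partial_\tau G(\tau)\|_{\Sigma_2}\le C\rho\,e^{C\rho^2\tau}.
\]
For small $\rho$, Proposition \ref{P:fix} with $k=2$ yields a solution $U=e^{it\cA}F$ with
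\[
\|U(0)\|_{\cY^+}\lesssim\|F(0)\|_{\cY_2}\lesssim\rho .
\]
Fix $\rho$ so that $\|U(0)\|_{\cY^+}\le\varepsilon$. Since $e^{it\cA}$ is unitary on $L^2_xH^1_y$, we have $\|U(t)\|_{L^2_xH^1_y}=\|G(\pi\ln t)\|_{L^2_xH^1_y}+o(1)$. The theorem follows from
\[
\|G(\tau)\|_{L^2_xH^1_y}^2\simeq\int\rho^2\psi^2(1+\rho^2\psi^2\tau)^2\,d\xi\simeq_{\rho,\psi}(1+\tau)^2 .\qedhere
\]
\end{proof}

\section{Appendix}
We show that \eqref{conv} implies \eqref{rate}. This rests on the fact that two distinct orbits of \eqref{Sz} cannot approach each other. We did not find that statement in the literature, so we prove it.

\begin{proposition}\label{P:rig}
Let $u_1,u_2$ solve \eqref{Sz} with data in $H^2_+\cap\cG$. If $\|u_1(\tau_n)-u_2(\tau_n)\|_{H^1}\to0$ for some sequence $\tau_n\to+\infty$, then $u_1=u_2$.
\end{proposition}

\begin{proposition}\label{P:auto}
In the setting of Theorem \ref{T1}, let $F\in C([0,\infty);\cY)$ solve \eqref{prof}, with $\|F(t)-g(t)\|_{\cY}\to0$. Then $\|F(2^n)-g(2^n)\|_{L^2}=O(2^{-n/4})$.
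\end{proposition}

\begin{proof}[Proof of Proposition \ref{P:auto}]
For large $t$ we have $\|F\|_Z\lesssim\varepsilon$, $\|F\|_S\lesssim t^\delta$ and, by \eqref{crude}, $t\|\partial_tF\|_S\lesssim t^{3\delta}$. For large $n$ let $g_n$ solve $i\partial_tg_n=\frac\pi t\cR[g_n]$ with $g_n(2^n)=F(2^n)$; it is defined for almost every $\xi$ by the flow of \eqref{Sz}. For small $\varepsilon$, \eqref{szb} gives
\[
\|g_n(t)\|_Z\lesssim\varepsilon,\qquad\|g_n(t)\|_{L^2_xH^3_y}\lesssim2^{2\delta n}\qquad(1\le t\le2^{n+1}).
\]
On functions with $Z$ norm $O(\varepsilon)$, the map $F\mapsto\cR[F]$ is Lipschitz in $L^2$ with constant $O(\varepsilon^2)$. So the $L^2$ version of Proposition \ref{P:rem} and Gronwall's inequality give $\|F-g_n\|_{L^2}\lesssim2^{-n/3}$ on $[2^n,2^{n+1}]$. Apply Gronwall's inequality backwards from $t=2^{n+1}$, and then interpolate. For $1\le t\le2^{n+1}$ we obtain
\[
\|g_{n+1}-g_n\|_{L^2}\lesssim2^{-n/3+\delta n}\le2^{-n/4},\qquad
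\|g_{n+1}-g_n\|_{L^2_xH^2_y}\lesssim2^{-n/12+4\delta n/3}\le2^{-n/20}.
\]
Hence $g_n$ has a limit $g_\infty$, and
\[
\|g_\infty(2^n)-F(2^n)\|_{L^2}\lesssim2^{-n/4},\qquad\|g_\infty(2^n)-F(2^n)\|_{L^2_xH^2_y}\to0 .
\]

For almost every $\xi$, $\widehat g_n(t,\xi)$ converges in $H^2_y$ at all the times $t=1,2,4,\dots$. By continuity of the flow, the limits lie on the orbit of $\widehat g_\infty(1,\xi)$, which belongs to $H^2\cap\cG$ by Fatou's lemma. Moreover $g_\infty(2^n)-g(2^n)\to0$ in $L^2_xH^2_y$. So along a subsequence, $\widehat g_\infty(2^n,\xi)-\widehat g(2^n,\xi)\to0$ in $H^2_y$ for almost every $\xi$. Proposition \ref{P:rig}, applied to both components, gives $g_\infty(2^n)=g(2^n)$ for all $n$.
\end{proof}

In the proof below, the description of the eigenspaces of $H_u$ is a form of the Adamyan--Arov--Krein theory \cite{AAK}. The quantities $\theta$ and $m$ play the role of the spectral data which G\'erard and Pushnitski \cite{GP} attach to rational symbols. The last step is the Liouville argument familiar from inverse spectral theory.

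\begin{proof}[Proof of Proposition \ref{P:rig}]
Constants may now depend on the solutions.

\medskip\noindent\textbf{Step 1. A matrix attached to $u$.}
Let $u\in H^2_+\cap\cG$ and $H=H_u$. This operator is compact and self-adjoint for the real inner product $\re\int f\bar h$. Its nonzero eigenvalues are $\pm\lambda_j$, where the $\lambda_j$ are the singular values, and $\sum\lambda_j<\infty$. The Cauchy--Schwarz inequality on the Fourier side shows that $H$ maps $L^2_+$ boundedly into $H^1_+$. For real $\kappa$ consider the real vector space
\[
V_\kappa=\{\phi\in\CC+H^1_+:\ \phi-\kappa u\bar\phi\in\CC+L^2_-\}.
\]
For $c\in\CC$ and $f\in L^2_+$, we have $c+f\in V_\kappa$ if and only if $(1-\kappa H)f=\kappa\bar cu$. If $\phi,\psi\in V_\kappa$, then
\[
\phi\bar\psi-\psi\bar\phi=(\phi-\kappa u\bar\phi)\bar\psi-(\psi-\kappa u\bar\psi)\bar\phi
\]
is purely imaginary and lies in $\CC+L^2_-$. Hence
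\begin{equation}\label{wr}
\im(\bar\phi\psi)\text{ does not depend on }y .
\end{equation}

Let $\Omega=\CC\setminus\{\pm1/\lambda_j\}$. For real $\kappa\in\Omega$, the only element of $V_\kappa$ with value $c$ at infinity is
\[
\phi_c=ac+b\bar c,\qquad a=1+\kappa^2R_\kappa Hu,\quad b=\kappa R_\kappa u,\quad R_\kappa=(1-\kappa^2H^2)^{-1}.
\]
Since $H^2$ is complex linear, $a$ and $b$ are meromorphic in $\kappa\in\CC$, with simple poles. With $a^*(\kappa)=\overline{a(\bar\kappa)}$, put
\[
\Psi(y,\kappa)=\begin{pmatrix}a&b\\b^*&a^*\end{pmatrix}.
\]
By \eqref{wr}, $|a|^2-|b|^2=\im(\bar\phi_1\phi_i)=1$ for real $\kappa$, so $\det\Psi\equiv1$. The function $a$ is even in $\kappa$ and $b$ is odd. Therefore $\Psi$ is unitary for $\kappa\in i\R$, and $\Psi(y,-\kappa)$ is conjugate to $\Psi(y,\kappa)$ by $\operatorname{diag}(1,-1)$. From $\|R_\kappa\|_{L^2\to L^2}\le|\kappa|/|\im\kappa|$ and $R_\kappa=1+\kappa^2H^2R_\kappa$ we get $\|\Psi\|\le C\langle\kappa\rangle^5/|\im\kappa|$.

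We use the following fact twice.
\begin{quote}
$(*)$ Let $f$ be holomorphic near $\{\re\kappa\ge0\}$, with $|f|\le C\langle\kappa\rangle^{10}|\im\kappa|^{-2}$ there and $|f|\le1$ on $i\R$. Then $|f|\le1$ for $\re\kappa\ge0$.
\end{quote}
Indeed, for real $r\ge2$ we have $|(\kappa-r)^2-4|=4|\im\kappa|$ on the circle $|\kappa-r|=2$. The maximum principle for $((\kappa-r)^2-4)^2f$ shows that $f$ is polynomially bounded, so the Phragm\'en--Lindel\"of theorem applies.

Apply $(*)$ to $B\Psi$, where $B(\kappa)=\prod_j\frac{1-\lambda_j\kappa}{1+\lambda_j\kappa}$. We get $\|\Psi\|\le1/|B|$ for $\re\kappa\ge0$. The $\lambda_j$ are conserved by \eqref{Sz}, so along a solution
\begin{equation}\label{unif}
\Psi\text{ is bounded on compact subsets of }\Omega,\text{ uniformly in }(\tau,y).
\end{equation}

\medskip\noindent\textbf{Step 2. The poles.}
Fix a singular value $\lambda>0$, and let $\kappa_0=1/\lambda$ and $z=\kappa-\kappa_0$. We claim that there is $\theta\in\R$, unique modulo $\pi$, such that
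\begin{equation}\label{pole}
\phi_{e^{i\theta}}=q+O(z),\qquad\phi_{ie^{i\theta}}=\frac pz+O(1),\qquad p\not\equiv0 .
\end{equation}
We also claim that $m=q/p$ is a real rational function of $y$ whose poles are simple, lie in $\R\cup\{\infty\}$, and include $\infty$.

Let $V=V_{\kappa_0}$ and $E=\ker(H-\lambda)=\{\phi\in V:\phi(\infty)=0\}$. A nonzero $h\in E$ lies in $L^2_+$, so it is nonzero almost everywhere. By \eqref{wr}, $\phi/h$ is real for every $\phi\in V$. Thus $\im(\bar\phi\psi)\equiv0$ on $V$, and $\phi(0)=0$ is at most one real linear condition on $\phi\in V$.

If $\phi\in\CC+H^1_\pm$ vanishes at $0$, then $\phi/y\in L^2$ by Hardy's inequality. It lies in $L^2_\pm$, as the limit of $\phi/(y\pm i\eta)$ when $\eta\downarrow0$. Apply this to $\phi$ and to $\phi-\kappa_0u\bar\phi$: if $\phi\in V$ and $\phi(0)=0$, then $\phi/y\in E$. With $d=\dim V-1$, some nonzero element of $V$ can therefore be divided $d$ times by $y$. Calling the result $f$, we get
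\[
V=f\,\R_d[y],\qquad E=f\,\R_{d'}[y],\qquad d'\in\{d-1,d\},
\]
where $\R_d[y]$ denotes the real polynomials of degree at most $d$, and $\R_{-1}[y]=\{0\}$.

The hyperplane $E'=f\,\R_{d'-1}[y]$ of $E$ is contained in $L^1$. For $h\in E'$, the functions $h\in L^1\cap L^2_+$ and $h-\kappa_0u\bar h\in L^1\cap L^2_-$ have integral zero, so $\int u\bar h=0$. Let $P$ be the real orthogonal projector onto $E$. The map $c\mapsto P(\bar cu)$ thus takes values in the line $E\ominus E'$, and has a nontrivial kernel. By the Fredholm alternative this kernel is $\{\phi(\infty):\phi\in V\}$, of dimension $d-d'\le1$. So $d'=d-1$ and the kernel is a line $\R e^{i\theta}$. The formula $\phi_c=c+\kappa(1-\kappa H)^{-1}(\bar cu)$ now gives \eqref{pole}, with $q\in V\setminus E$ and $0\ne p\in E\ominus E'$.

The polynomials $q/f$ and $p/f$ have degrees $d$ and $d-1$. If $p/f$ had a non-real or multiple zero, it would be divisible by a quadratic polynomial $r\ge0$. Then $p/r\in E'$ and $\int|p|^2/r=0$, which is impossible. This proves the claims.

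\medskip\noindent\textbf{Step 3. Time evolution.}
Let $u$ solve \eqref{Sz}. We show that
\begin{equation}\label{evol}
\theta(\tau)=\theta(0)-\tfrac12\lambda^2\tau,\qquad m(\tau,y)=m(0,y)-\lambda^3\tau .
\end{equation}
Take a real $\kappa\in\Omega\setminus\{0\}$ and put $\mu=1/\kappa$. Let $\phi(\tau)$ be the function $\phi_{ce^{-i\mu^2\tau/2}}$ attached to $u(\tau)$. Then
\[
\chi:=\bar u\phi-\mu\bar\phi\in\CC+H^1_+,\qquad\psi:=\partial_\tau\phi+\tfrac i2\mu^2\phi+iu\chi\in H^1_+ .
\]
Using $|u|^2\chi+\mu\bar u\bar\chi=(|u|^2-\mu^2)\bar u\phi$ and \eqref{Sz}, we find
\[
\bar u\psi-\mu\bar\psi=\partial_\tau\chi-\tfrac i2\mu^2\chi+i\,\overline{\Pi_-(|u|^2u)}\,\phi\in\CC+L^2_+ .
\]
So $\psi\in V_\kappa$ and $\psi(\infty)=0$, whence $\psi=0$. For each $y$ this is the real linear differential equation
\[
i\partial_\tau\phi=(\tfrac12\mu^2+|u|^2)\phi-\mu u\bar\phi .
\]
Its solution operator $W=W(\tau,y,\kappa)$ is invertible and smooth in $\kappa\ne0$, and
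\[
\phi_c(\tau,y)=W\phi_{ce^{i\mu^2\tau/2}}(0,y).
\]
For $c=e^{i(\theta(0)-\lambda^2\tau/2)}$ we have $ce^{i\mu^2\tau/2}=e^{i\theta(0)}(1-i\lambda^3\tau z+O(z^2))$. With $W_0=W(\tau,y,\kappa_0)$, \eqref{pole} at time $0$ gives
\[
\phi_c(\tau)=W_0(q-\lambda^3\tau p)+O(z),\qquad\phi_{ic}(\tau)=z^{-1}W_0p+O(1).
\]
Since $q=mp$ with $m$ real, \eqref{evol} follows.

\medskip\noindent\textbf{Step 4. The two solutions have the same $\lambda$, $\theta$ and $m$.}
The singular values are conserved and $\|H_{u_1(\tau_n)}-H_{u_2(\tau_n)}\|\to0$, so they are the same for $u_1$ and $u_2$. In the Wiener algebra, with norm $\|\mathcal F_yf\|_{L^1}$, the functions $u_j(\tau_n)$ are bounded by \eqref{besov} and \eqref{szb}, and their difference tends to $0$. The Neumann series for $R_\kappa$ in this algebra shows that $(\Psi_1-\Psi_2)(\tau_n,y,\kappa)\to0$ for small $|\kappa|$, uniformly in $y$.

Let $(y_n)$ be any real sequence. By \eqref{unif} and Vitali's theorem, $(\Psi_1-\Psi_2)(\tau_n,y_n,\cdot)\to0$ locally uniformly in $\Omega$. Hence each Laurent coefficient of $\Psi_j(\tau_n,y_n,\cdot)$ at $\kappa_0$ is bounded, and the difference between the coefficients for $j=1$ and $j=2$ tends to $0$.

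Write $\theta_j,m_j$ for the data at time $0$, and let $y_*\in\R\cup\{\infty\}$ be a pole of $m_1$. As it is simple, for large $n$ there are real $y_n\to y_*$ with $m_1(y_n)=\lambda^3\tau_n$, and these are not poles of $m_2$. We evaluate $p_j,q_j$ at $(\tau_n,y_n)$. By \eqref{evol}, $q_1=0$. Let $z\to0$ in $\im(\bar\phi_c\phi_{ic})=1$ for the first solution, with $c=e^{i\theta_1(\tau_n)}$. Since the coefficient of $z$ in $\phi_c$ is bounded, $|p_1|$ is bounded from below.

For $c=e^{i\theta_2(\tau_n)}$, the residue of $\phi_c$ is $0$ for $u_2$ and $\sin(\theta_2-\theta_1)\,p_1$ for $u_1$. So $\sin(\theta_2-\theta_1)=0$, and we may take $\theta_1=\theta_2=:\theta$. Then $p_2-p_1\to0$ and
\[
(m_2-m_1)(y_n)\,p_2=q_2=q_2-q_1\to0 .
\]
Thus the rational function $m_2-m_1$ vanishes at every pole of $m_1$, including $\infty$. By symmetry it vanishes at every pole of $m_2$. It therefore has no pole at all, and $m_1=m_2=:m$.

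\medskip\noindent\textbf{Step 5. Conclusion.}
Take $\tau=0$, and fix $y$ outside the countable set of poles of the functions $m$ attached to the various singular values. Near $\kappa_0$ let
\[
J(z)=\begin{pmatrix}e^{i\theta}&ie^{i\theta}\\e^{-i\theta}&-ie^{-i\theta}\end{pmatrix}
\begin{pmatrix}1/z&0\\-m(y)&z\end{pmatrix}.
\]
By \eqref{pole}, both $\Psi_1J$ and $\Psi_2J$ are holomorphic at $z=0$, with determinant $-2i$. Hence $\Psi_1\Psi_2^{-1}$ is holomorphic at each $\kappa_0$, and by parity it is entire. It is unitary on $i\R$, and it satisfies the growth condition of $(*)$ because $\det\Psi_2=1$. By $(*)$ and parity it is bounded, so it equals its value $I$ at $\kappa=0$. Since $b=\kappa u+O(\kappa^3)$, we conclude that $u_1(0,y)=u_2(0,y)$. This holds for all but countably many $y$, so $u_1=u_2$.
\end{proof}

\end{document}
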